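\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Qrob}{\mathbb{Q}}

\title{Sharp Bounds for Multiple Stoppings \\ with Unknown Order or Unknown Odds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study best-choice and last-success problems with $m$ stopping chances in which the decision maker knows less than in the classical models. First, we show that every policy for the classical secretary problem can be executed on an arbitrary unknown partially ordered set, where the aim is to obtain a maximal element, with no loss in the probability of win. Next, we deduce that the linear order is the hardest partial order for every size and every $m$. Thus the constants of Gilbert--Mosteller and Matsui--Ano are tight lower bounds for all partial orders. Finally, we consider the odds problem with unknown common odds and the last-arrival problem. We prove that their minimax probability of loss is $\exp(-e^{1-e}m+\Order(\sqrt m\ln m))$, whereas with known odds the loss is at most $2\exp(-m/e)$.
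\end{abstract}

\section{Introduction.}

In the {\em $m$-stopping odds problem}, independent $0/1$ variables with known success probabilities $p_1,p_2,\ldots$ are observed in turn. The decision maker may select at most $m$ successes, and {\em wins} if the last success is among them. The secretary problem is the case $p_k=1/k$, where a success is a candidate better than all its predecessors. The secretary problem presumes that any two candidates can be compared, and the odds problem presumes that the odds are known. Dropping these assumptions gives two problems.

\begin{quote}
{\bf Unknown order.} The elements of a finite partially ordered set (poset) are shown to you in uniformly random order. You see the order relations among the elements shown so far, and nothing else. You may take at most $m$ elements, each at the moment it is shown. You win if one of them is maximal in the whole set.

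{\bf Unknown odds.} A positive number $N$ of successes occur at independent uniform times in $(0,1)$. You are told nothing about $N$. You may take at most $m$ successes, each at the moment it occurs. You win if you take the last one.
\end{quote}

\noindent
The second is the {\em last-arrival problem}. It is the continuous form of the odds problem for a long sequence with one unknown success probability.

The classical problems are well understood. Bruss~\cite{B00,B03} solved the single stopping odds problem and found the lower bound $e^{-1}$. Ano, Kakinuma and Miyoshi~\cite{AKM} showed that threshold strategies are optimal for every $m$. The secretary problem with $m$ choices goes back to Gilbert and Mosteller~\cite{GM}; we write $V_n(m)$ for its value with $n$ candidates. Matsui and Ano~\cite{MA} determined constants $0<\Lambda_1<\Lambda_2<\cdots$, beginning with $1,\,3/2,\,47/24$, for which
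\[
 W_m=e^{-\Lambda_1}+e^{-\Lambda_2}+\cdots+e^{-\Lambda_m}
\]
has the following properties.
\begin{description}
\item[\rm (M1)] If $0<p_i<1$ and $\prod_i(1-p_i)<e^{-\Lambda_m}$, then the value of the $m$-stopping odds problem is at least $W_m$.
\item[\rm (M2)] $\lim_{n\to\infty}V_n(m)=W_m$.
\item[\rm (M3)] Let the successes form a Poisson process on $(0,1]$ with intensity $dt/t$. Select a success at time $t$ if and only if the number of earlier selections is less than $\#\{k\le m\mid e^{-\Lambda_k}\le t\}$. This policy wins with probability $W_m$.
\end{description}
Property (M3) is their description of the winning patterns, applied to independent Poisson counts, together with the equations that define the constants; see also Ano~\cite{A26}. The first values of $W_m$ are $0.3678\cdots$, $0.5910\cdots$, $0.7321\cdots$ and $0.8231\cdots$. By (M1) and (M2), the secretary problem is the worst case of the odds problem.

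With a single stop, both of our problems have been solved. For an unknown poset, Preater~\cite{P} obtained the guarantee $1/8$. It was improved by Georgiou, Kuchta, Morayne and Niemiec~\cite{GKMN} and by Kozik~\cite{K}, and Freij and W\"astlund~\cite{FW} reached the optimal constant $e^{-1}$. Garrod and Morris~\cite{GaM} treated posets with a known number of maximal elements. For the last-arrival problem, W\"astlund~\cite{W} computed the minimax value $0.352917\cdots$, which is slightly below $e^{-1}$. Other approaches to unknown odds with one stop appear in~\cite{BL,BY,Pa}.

Much less is known for multiple stoppings. Ano~\cite{A26} recently studied an unknown success probability in a Bayesian model. He found that the one-step look-ahead structure breaks down in general, so that one has to resort to backward induction. We know of no result for unknown posets with $m\ge2$. We settle the following questions.

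\smallskip\noindent
(Q1) Is the linear order still the hardest poset when several stops are allowed?

It is, for every $n$ and $m$. One strategy wins with probability at least $V_n(m)$ on every poset with $n$ elements (Theorem~\ref{finite}). In continuous time, one strategy that does not know $n$ wins with probability at least $W_m$ on every poset (Theorem~\ref{unknownsize}). Both bounds are tight. For $m=1$, the second statement is the theorem of Freij and W\"astlund. Their rule does not extend to large $m$, because with positive probability it never proposes a maximal element.

\smallskip\noindent
(Q2) Does this depend on the form of the optimal policy?

It does not. Inside any poset we generate a sequence with exactly the law of the classical record indicators, and {\em every} policy for that sequence can be executed without loss (Theorem~\ref{transfer}). This covers random horizons and group interviews as well. In the latter case the general odds problem appears as the worst case.

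\smallskip\noindent
(Q3) How fast does the probability of loss decrease with $m$ when the odds are unknown?

The minimax probability of loss in the last-arrival problem is
\[
 \exp\bigl(-\gamma m+\Order(\sqrt m\ln m)\bigr),\qquad \gamma=e^{1-e}=0.17937\cdots,
\]
and an explicit policy attains this rate (Theorem~\ref{arrival}). The same exponent is sharp for trials with an unknown common success probability, and for exchangeable trials (Corollary~\ref{iid}).

\smallskip\noindent
(Q4) Is the secretary problem at least approximately the worst case when the odds are unknown?

It is not, although the two values are close for $m=1$. Since $1-W_m\le 2e^{-m/e}$, ignorance of the odds multiplies the number of stops needed for a small loss by at least $e^{e-2}=2.05\cdots$, asymptotically.

\section{Leaders and Simulated Records.}\label{sec:sim}

Let $(P,<)$ be a poset with $n$ elements, presented in a uniformly random order $a_1,\ldots,a_n$. We put $A_k=\{a_1,\ldots,a_k\}$. A strategy is {\em universal} if its decision at step $k$ uses only the order induced on $A_k$, the arrival order so far, and independent randomization. We adjoin a symbol $\bot$ that lies below every element.

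Given an ordering $\pi$ of a set $S\subseteq P$, start with $z=\bot$, read $\pi$ from left to right, and replace $z$ by the current term whenever that term is above $z$. We call the final value the {\em leader} $\ell(\pi)$. It is the greedy maximum of~\cite{FW}, and also the last chain record of Gnedin~\cite{G}. For nonempty $S$ we define the pair
\[
 s(\pi)=(x,y),\qquad x=\ell(\pi),\quad y=\ell(\pi-x),
\]
where $\pi-x$ is $\pi$ with $x$ deleted. We call $y$ the {\em deputy}. Let $\mu_S$ be the law of $s(\pi)$ when $\pi$ is a uniformly random ordering of $S$.

\begin{lemma}\label{maximal}
For any ordering $\pi$ of a nonempty set $S$, the leader $\ell(\pi)$ is maximal in $S$.
\end{lemma}

\begin{proof}
The successive values of $z$ form an increasing chain that ends at $\ell(\pi)$. If $v\in S$ and $v>\ell(\pi)$, then $v$ is above all these values. So $z$ becomes $v$ when $v$ is read, and $\ell(\pi)\ge v$, a contradiction.
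\end{proof}

\begin{lemma}\label{insert}
Let $|S|=k$ and $x\in S$, and let $\rho$ be an ordering of $S\setminus\{x\}$. Let $\rho^j$ be obtained by inserting $x$ in position $j\in\{1,\ldots,k\}$. If $\ell(\rho)<x$, then $\ell(\rho^j)=x$ for every $j$. Otherwise $\ell(\rho^k)\ne x$.
\end{lemma}

\begin{proof}
By definition, $\ell(\rho^k)=x$ if and only if $\ell(\rho)<x$. In that case $x$ is maximal in $S$ by Lemma~\ref{maximal}, and the leader of every initial segment of $\rho$ is below $x$. Hence $z$ becomes $x$ wherever $x$ is inserted, and it is never replaced.
\end{proof}

Next, we introduce two rules for step $k$. Each produces a new pair and a flag $X_k\in\{0,1\}$. The first rule uses the old pair $(x,y)$.

\begin{description}
\item[\tt Follow.] If $x<a_k$, the new pair is $(a_k,x)$ and $X_k=1$. Otherwise the new pair is $(x,y')$, where $y'=a_k$ if $y<a_k$, and $y'=y$ if not. In this case we put $X_k=0$ if $y'<x$. If $y'\not<x$, we put $X_k=1$ with probability $1/k$, using an independent coin.
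\item[\tt Restart.] Draw a new uniformly random ordering $\pi$ of $A_k$. The new pair is $s(\pi)$, and $X_k=1$ if and only if $\ell(\pi)=a_k$.
\end{description}

{\tt Restart} is the tagging rule of~\cite{FW} with the weights drawn afresh. {\tt Follow} changes the leader only when the new element is above it. In a general poset this happens less often than a record does in a linear order, and the deputy tells us when to make up the difference with a coin.

For example, let $S=\{u,v,w\}$, where $u<v$ is the only relation. The table shows the result of {\tt Follow} at step~3 when the old pair is $s(a_1a_2)$.
\[
\begin{array}{c||c|c|c|c|c|c}
a_1a_2a_3 & uvw & vuw & uwv & vwu & wuv & wvu\\ \hline
\mbox{new pair} & (v,u)&(v,u)&(v,u)&(v,w)&(w,v)&(w,v)\\
\Prob[X_3=1] & 0&0&1&1/3&1/3&1/3
\end{array}
\]
Given any of the three possible new pairs, the flag equals $1$ with probability $1/3$. The next lemma shows that this holds in general.

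\begin{lemma}\label{step}
Let $A_k=S$ be fixed and let $a_k$ be uniform on $S$. Apply either {\tt Restart}, or {\tt Follow} with $k\geq 2$ to an old pair whose law given $a_k$ is $\mu_{S\setminus\{a_k\}}$. Then the new pair has law $\mu_S$, the flag $X_k$ is independent of it, and $\Prob[X_k=1]=1/k$.
\end{lemma}

\begin{proof}
(i) For {\tt Restart}, the element $a_k$ is independent of $\pi$. Thus $\Prob[X_k=1\mid\pi]=1/k$, which gives the claim.

(ii) The output of {\tt Follow} depends only on the old pair, on $a_k$ and on the coin. We may therefore assume that the old pair is $s(\pi')$, where $\pi'$ is a uniformly random ordering of $S\setminus\{a_k\}$. Appending $a_k$ to $\pi'$ gives a uniformly random ordering $\pi$ of $S$.

If $a_k$ is above the old leader, then $\ell(\pi)=a_k$ and $\pi-a_k=\pi'$, so the old leader becomes the deputy. Otherwise the leader is unchanged, and deleting it from $\pi$ leaves the previous sequence with $a_k$ appended. In both cases the new pair is $s(\pi)$, which has law $\mu_S$.

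Now condition on the new leader $x=\ell(\pi)$ and on $\rho=\pi-x$. These determine the new pair $(x,\ell(\rho))$. Suppose first that $\ell(\rho)<x$. By Lemma~\ref{insert}, the position of $x$ in $\pi$ is uniform on $\{1,\ldots,k\}$. The rule gives $X_k=1$ exactly when this position is $k$. Suppose next that $\ell(\rho)\not<x$. By Lemma~\ref{insert} we have $x\ne a_k$, so the rule uses the coin. In both cases the conditional probability of $X_k=1$ is $1/k$.
\end{proof}

Let $\sigma$ be any policy for a $0/1$ sequence. It decides whether to select a success $X_k=1$ from $X_1,\ldots,X_k$ and a random seed $\omega$. The seed is independent of the arrival order and of the randomization in the two rules. We say that $\sigma$ is {\em holding} after step $k$ if it has selected the last success among $X_1,\ldots,X_k$. It is not holding after step $0$. We define the following universal strategy.

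\begin{description}
\item[\underline{\tt Simulate$(\sigma)$}] At step $k$, do the following.
\item[\rm Step~1:] If $\sigma$ is holding after step $k-1$, apply {\tt Follow}. Otherwise apply {\tt Restart}. Denote the new pair by $(x_k,y_k)$.
\item[\rm Step~2:] Show $X_k$ to $\sigma$. Select $a_k$ if and only if $\sigma$ selects $X_k$ and $x_k=a_k$.
\end{description}

The analysis prescribes the law of the internal state given the {\em set} of elements that have arrived. This viewpoint is also the basis of the recent solution of the matroid secretary problem~\cite{ABHHMS}.

\begin{lemma}\label{law}
Given $\omega$ and $A_k=S$, the variables $X_1,\ldots,X_k$ and the pair $(x_k,y_k)$ are mutually independent, $\Prob[X_i=1]=1/i$ for each $i\le k$, and the pair has law $\mu_S$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=1$ is clear. Let $k\ge2$ and condition on $\omega$ and $A_k=S$. Given also $a_k=v$, the first $k-1$ arrivals form a uniformly random ordering of $S\setminus\{v\}$, so the induction hypothesis applies to that set. In particular, $(X_1,\ldots,X_{k-1})$ has the stated law, whatever $v$ is.

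Hence, given $(X_1,\ldots,X_{k-1})$, the element $a_k$ is still uniform on $S$, and the old pair has law $\mu_{S\setminus\{a_k\}}$ given $a_k$. The rule used at step $k$ is determined by $\omega$ and $X_1,\ldots,X_{k-1}$. Lemma~\ref{step} completes the induction.
\end{proof}

\begin{lemma}\label{holding}
If $\sigma$ is holding after step $k$, then $x_k=a_j$ for some $j\le k$, and $a_j$ was selected. Moreover, after each of the steps $j,\ldots,k$, the policy $\sigma$ is holding and the leader is $a_j$.
\end{lemma}

\begin{proof}
We use induction on $k$. Suppose that $\sigma$ was not holding after step $k-1$. Then $X_k=1$ and $\sigma$ selected it. As {\tt Restart} was used, $x_k=a_k$, and so $a_k$ was selected.

Suppose that $\sigma$ was holding after step $k-1$, so that {\tt Follow} was used. If $x_k=x_{k-1}$, we apply the induction hypothesis. Otherwise $x_k=a_k$ and $X_k=1$. Since $\sigma$ is still holding, it selected $X_k$, and so $a_k$ was selected.
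\end{proof}

Lemmas~\ref{maximal}, \ref{law} and~\ref{holding} together give our first main result.

\begin{theorem}\label{transfer}
For every policy $\sigma$ and every finite poset, the universal strategy {\tt Simulate}$(\sigma)$ has the following properties.
\begin{description}
\item[\rm (i)] The flags $X_1,\ldots,X_n$ are independent of each other and of $\omega$, and $\Prob[X_k=1]=1/k$.
\item[\rm (ii)] The element $a_k$ is selected only if $\sigma$ selects $X_k$.
\item[\rm (iii)] For every $k$, if $\sigma$ has selected the last success among $X_1,\ldots,X_k$, then a maximal element of $A_k$ has been selected.
\end{description}
\end{theorem}

Here we note that the tags of~\cite{FW} alone would not suffice. There, each element has a fixed random weight, and it is tagged if on arrival it is the leader of the elements present, listed by increasing weight. Let $P$ consist of two disjoint chains $u<v$ and $u'<v'$. Suppose that the arrival order is $u',v,u,v'$, that $u$ is the lightest element, and that $u'$ is lighter than $v$. The leader is $u'$ when $v$ arrives, and it is $v$ when $v'$ arrives. So no maximal element is tagged. A strategy that selects only tagged elements thus loses with a probability bounded away from zero, however large $m$ is.

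\section{Lower Bounds for Partial Orders.}

In this section, we apply Theorem~\ref{transfer} to particular policies.

\begin{theorem}\label{finite}
For every $n$ and $m$, there is a universal strategy with at most $m$ selections that wins with probability at least $V_n(m)$ on every poset with $n$ elements. On the linear order, no strategy does better.
\end{theorem}

\begin{proof}
The secretary problem is the odds problem with $p_k=1/k$. Take an optimal policy $\sigma$ for it and apply Theorem~\ref{transfer} with $k=n$. The last statement is the definition of $V_n(m)$.
\end{proof}

Next, we consider the model of~\cite{B84,FW}. The elements arrive at independent uniform times in $(0,1)$, these times are observed, and $n$ is unknown.

\begin{theorem}\label{unknownsize}
For every $m$, one strategy with at most $m$ selections wins with probability at least $W_m$ on every nonempty finite poset. The constant $W_m$ cannot be increased. Moreover,
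\begin{equation}\label{knownloss}
 1-W_m\le 2e^{-m/e}.
\end{equation}
\end{theorem}

\begin{proof}
(i) Let $r:(0,1]\to\{0,\ldots,m\}$ be nondecreasing. Let $\sigma_r$ select a success at time $t$ if and only if fewer than $r(t)$ selections have been made. Write $w(r)$ for its probability of win on the Poisson process in (M3). We claim that $\sigma_r$ wins with probability at least $w(r)$ on the records of any finite linear order.

Let $U_1,U_2,\ldots$ be independent uniform times, where $U_i$ is the arrival time of the $i$-th best candidate. The record times are those $U_i$ that are smaller than $U_1,\ldots,U_{i-1}$. They form a Poisson process with intensity $dt/t$, whose last point is $U_1$. Keeping only the best $n$ candidates deletes some record times, keeps $U_1$, and creates no new ones. A success at time $t$ changes the number $j$ of selections into $\min\{j+1,r(t)\}$, which is nondecreasing in $j$ and at least $j$. So deleting successes cannot increase the number of selections made before $U_1$. This proves the claim.

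(ii) The sorted arrival times are independent of the arrival order. We may therefore regard them as the seed $\omega$, of which $\sigma_r$ uses only the part already observed. By Theorem~\ref{transfer}, {\tt Simulate}$(\sigma_r)$ wins on any poset with at least the probability with which $\sigma_r$ wins on the linear order of the same size. By~(i), this is at least $w(r)$. The function $r$ in (M3) gives $w(r)=W_m$.

(iii) For fixed $n$, the arrival times are merely a randomization. Thus no strategy exceeds $V_n(m)$ on the linear order, and (M2) shows that $W_m$ cannot be increased. It also follows that $w(r)\le W_m$ for every $r$.

Take $r(t)=m$ for $t\ge e^{-m/e}$, and $r(t)=0$ before that time. This policy loses only if a Poisson variable with mean $\lambda=m/e$ is zero or exceeds $m$. The first event has probability $e^{-m/e}$. By Chernoff's bound, the second has probability at most $e^{-\lambda}(e\lambda/m)^m=e^{-m/e}$. This proves~(\ref{knownloss}).
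\end{proof}

General odds arise when candidates are interviewed in groups, as in~\cite{HY}. Suppose that the randomly ordered elements are shown in consecutive groups of known sizes $g_1,\ldots,g_h$. After seeing a whole group, we may select from it.

\begin{corollary}\label{groups}
There is a strategy with at most $m$ selections whose probability of win, on every poset with $g_1+\cdots+g_h$ elements, is at least the value of the $m$-stopping odds problem with
\[
 p_i=\frac{g_i}{g_1+\cdots+g_i}\qquad(i\in\{1,\ldots,h\}).
\]
\end{corollary}

\begin{proof}
Order each group at random, and let $Z_i$ be the largest flag in group~$i$. By Theorem~\ref{transfer}, the $Z_i$ are independent, and multiplying the factors $1-1/k$ over the group gives $\Prob[Z_i=0]=1-p_i$. Let $\tau$ be an optimal deterministic policy for $(Z_i)$. Let $\sigma$ select all successes in group $i$ if $\tau$ would select $Z_i=1$ after $Z_1,\ldots,Z_{i-1}$, and none otherwise.

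Run {\tt Simulate}$(\sigma)$ without making its selections. At the end of each group, select the leader if it belongs to that group and $\sigma$ is holding. This happens only if $\tau$ selects $Z_i$, so at most $m$ times. If $\tau$ wins, then $\sigma$ is holding at the end. By Lemma~\ref{holding}, the final leader was then selected at the end of its own group.
\end{proof}

Theorem~\ref{transfer}(iii) holds for all $k$ at once. Hence the linear order is also the hardest case when the process ends at an independent random step and we want a maximal element among those shown. This is the model of Presman and Sonin~\cite{PS}, here with any number of stops.

\section{Unknown Odds.}

Let $T_1<\cdots<T_N$ be the times of the successes in the last-arrival problem, and let $K(t)$ be the number of successes up to time $t$. We write $\Prob_k$ for the law when $N=k$. Under $\Prob_k$, the vector $(T_1,\ldots,T_k)$ has constant density $k!$. A policy decides at $T_k$ from $T_1,\ldots,T_k$ and independent randomization. The minimax probability of loss is
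\[
 F(m)=\inf\ \sup_{k\ge1}\ \Prob_k[\mbox{the $k$-th success is rejected}],
\]
where the infimum is over policies that make at most $m$ selections. We put
\[
 \nu=e^{e-1}=5.57494\cdots,\qquad \gamma=1/\nu.
\]

The constant $\nu$ comes from one trajectory. Suppose that $c$ successes arrive at a constant rate up to time $1/e$, and that $K$ then grows exponentially at rate $e$. There are $\nu c$ successes in all. We will see that at each of them, the history has probability at least about $e^{-c}$ under the hypothesis that this success is the last. So a policy whose loss is much smaller than $e^{-c}$ must select essentially all of them. The main work is to show that no trajectory demands more.

First, we define a policy. For $t\in[1/e,1]$ and real $y$, let
\begin{align*}
 b(t)&=e^{e(1-t)}, & \theta(y)&=\min\{1,\max\{0,y/100\}\},\\
 \beta(t,y)&=(1-\theta(y))\,b(t)+\theta(y)\,e, & \delta(t,y)&=1+\ln\frac{b(t)}{\beta(t,y)}.
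\end{align*}
We have $1\le b\le\nu$, and $\beta$ lies between $b$ and $e$. Hence $\delta$ lies between $1$ and $\ln b$, and so
\begin{equation}\label{deltarange}
 0\le\delta\le e-1,\qquad e^{\delta}\le\nu<6.
\end{equation}
The function $\delta$ is Lipschitz, and $\delta=1$ when $y\le0$. For a parameter $c\ge1$, the policy {\tt Test}$(c)$ has two phases.

\begin{description}
\item[\rm Phase~1:] Select the $k$-th success if and only if $k\ln(1/T_k)\le c$. This phase ends with the first selection made at a time at least $1/e$. Let $j$ be the index of that success.
\item[\rm Phase~2:] Start a score at $Y(T_j)=j\ln(1/T_j)-c$. Between successes, let
\[
 Y'(t)=-K(t)\,e^{\delta(t,Y(t))}.
\]
At a success at time $t$, increase $Y$ by $\delta(t,Y(t-))$. Select the success if and only if $Y\le0$ after this increase.
\end{description}

Phase~1 compares the index of a success with the remaining time, as do the single stopping rules in~\cite{BY,W}. Phase~2 is a likelihood ratio test in the manner of Wald~\cite{Wa}. It tests the hypothesis that the present success is the last against a birth process whose rate depends on the score.

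\begin{lemma}\label{count}
On every finite sequence of successes, {\tt Test}$(c)$ makes at most $\nu c+251$ selections.
\end{lemma}

We defer the proof to the appendix.

\begin{lemma}\label{loss}
There is an absolute constant $C$ such that, for all $c\ge1$ and $k\ge1$, {\tt Test}$(c)$ rejects the $k$-th success with $\Prob_k$-probability at most $Cc^2e^{-c}$.
\end{lemma}

\begin{proof}
(i) A rejection in Phase~1 requires $T_k<e^{-c/k}$. This event has $\Prob_k$-probability $e^{-c}$.

(ii) Suppose that Phase~1 ends with the $j$-th success, where $j<k$, at time $T_j=t$. Then $t\ge e^{-s_j}$, where $s_j=\min\{1,c/j\}$. The later evolution of $Y$ depends only on $j$, $t$ and the later successes.

Let $\Qrob_{j,t}$ be the law of the counting process that starts from $K(t)=j$ and has intensity $Ke^{\delta}$, with $Y$ evolving as in Phase~2. The density of its next $k-j$ points is the product of the intensities at these points, multiplied by $\exp(-\int_t^{t_k}Ke^\delta)$. By the definition of $Y$, this density equals
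\[
 \frac{(k-1)!}{(j-1)!}\,e^{Y(t_k)-Y(t)}=\frac{(k-1)!}{(j-1)!}\,t^{j}\,e^{c+Y(t_k)}.
\]
A rejection means that $Y(t_k)>0$. So the set of $(t_{j+1},\ldots,t_k)$ that lead to a rejection has volume at most
\[
 \frac{(j-1)!}{(k-1)!}\,t^{-j}e^{-c}\,\Qrob_{j,t}[K(1)\ge k].
\]
The possible values of $(t_1,\ldots,t_{j-1})$ have volume at most $t^{j-1}/(j-1)!$. Multiplying by the density $k!$, we bound the probability of a rejection in Phase~2 by
\begin{equation}\label{phase2}
 e^{-c}\sum_{j=1}^{k-1}k\int_{e^{-s_j}}^1\Qrob_{j,t}[K(1)\ge k]\,\frac{dt}{t}.
\end{equation}

(iii) In the integral we have $1-t\le s_j$. By~(\ref{deltarange}), $K(1)-j$ is stochastically at most the number $D_j$ of births, during time $s_j$, in a Yule process of rate~$6$ started from $j$ individuals. The variable $D_j$ is a sum of $j$ independent geometric variables, each with mean $\eta=e^{6s_j}-1\le e^6s_j$. For $z=1+e^{-6}/2$ we obtain
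\[
 \Exp[z^{D_j}]=\bigl(1-(z-1)\eta\bigr)^{-j}\le(1-s_j/2)^{-j}\le e^{js_j}\le e^c.
\]
Put $d=k-j$. The integral of $dt/t$ in~(\ref{phase2}) equals $s_j$, and $ks_j=js_j+ds_j\le c+d$. By Markov's inequality, (\ref{phase2}) is at most
\[
 e^{-c}\sum_{d\ge1}(c+d)\min\{1,e^cz^{-d}\}=\Order(c^2e^{-c}),
\]
uniformly in $k$.
\end{proof}

Next, we show that no policy has a better exponent.

\begin{lemma}\label{converse}
There is an absolute constant $C$ with the following property. For $m\ge2$ and any policy with at most $m$ selections, some $k\le m+1$ satisfies
\[
 \Prob_k[\mbox{\rm the $k$-th success is rejected}]\ge\exp(-\gamma m-C\sqrt m\ln m).
\]
\end{lemma}

\begin{proof}
Define $M>0$ by $M-2\sqrt M=m+1$, and put $c=\gamma M=\gamma m+\Order(\sqrt m)$. Let $\Qrob$ be the law of the Poisson process on $(0,1)$ with mean function
\[
 L(t)=\left\{\begin{array}{ll} ect & (t\le1/e),\\ ce^{et-1} & (t\ge1/e).\end{array}\right.
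\]
Then $L(1)=M$, and the intensity is $L'(t)=ce^{h(t)}$, where $h(t)=\max\{1,et\}$.

(i) By Doob's inequality, with $\Qrob$-probability at least $3/4$ we have $|K(t)-L(t)|\le2\sqrt M$ for all $t\le1$. On this event there are at least $m+1$ successes, so the policy rejects one of the first $m+1$. Let $E_k$ be the event that the $k$-th success occurs and that $|K(t)-L(t)|\le2\sqrt M$ for all $t\le T_k$. It is determined by $T_1,\ldots,T_k$. Some $k\le m+1$ satisfies
\begin{equation}\label{Qreject}
 \Qrob[E_k\mbox{ holds and the $k$-th success is rejected}]\ge\frac{3}{4(m+1)}.
\end{equation}

(ii) Under $\Qrob$, the first $k$ times have density $q=e^{-L(t_k)}\prod_{i\le k}ce^{h(t_i)}$. Write $t=t_k$ and $\varphi(x)=x\ln(x/c)$. Since $\ln k!\ge k\ln k-k$,
\[
 \ln\frac{q}{k!}\le\int_0^t h\,dK-\varphi(k)+k-L(t).
\]
We now estimate the right side on $E_k$. The function $h$ is bounded and monotone, so integration by parts gives $\int_0^th\,dK=\int_0^th\,dL+\Order(\sqrt m)$. We also have $|k-L(t)|\le2\sqrt M$. The integral of $|\varphi'(x)|=|1+\ln(x/c)|$ over any subinterval of $[0,M]$ of length at most $2\sqrt M$ is $\Order(\sqrt m\ln m)$. Therefore, on $E_k$,
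\[
 \ln\frac{q}{k!}\le\Phi(t)+\Order(\sqrt m\ln m),\qquad\mbox{where }\ \Phi(t)=\int_0^th\,dL-\varphi(L(t)).
\]
For $t\le1/e$ we have $\Phi(t)=ect\ln(1/t)\le c$. For $t\ge1/e$ we have $\Phi'=L'\,(h-\ln(L/c)-1)=0$, and so $\Phi(t)=\Phi(1/e)=c$.

(iii) Thus $k!\ge q\exp(-c-\Order(\sqrt m\ln m))$ on $E_k$. Given $t_1,\ldots,t_k$, the probability that the policy rejects the $k$-th success is the same under $\Prob_k$ and $\Qrob$. The claim follows from~(\ref{Qreject}).
\end{proof}

We can now state our second main result.

\begin{theorem}\label{arrival}
There is an absolute constant $C$ such that, for every $m\ge2$,
\[
 \exp\bigl(-e^{1-e}m-C\sqrt m\ln m\bigr)\le F(m)\le Cm^2\exp\bigl(-e^{1-e}m\bigr).
\]
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{converse}. For $m\ge257$, take $c=\gamma(m-251)\ge1$. By Lemma~\ref{count}, {\tt Test}$(c)$ makes at most $m$ selections, and Lemma~\ref{loss} gives the upper bound. Smaller values of $m$ are covered by enlarging $C$.
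\end{proof}

In the rest of this section, we return to a sequence of $n$ trials. A {\em loss} now means that at least one success occurs and the last one is not selected. For independent trials with known odds, the optimal probability of loss is at most $1-W_m\le2e^{-m/e}$. This follows from (M1) and~(\ref{knownloss}), after placing simulated trials in front of the sequence if necessary.

\begin{corollary}\label{iid}
There is an absolute constant $C$ such that the following hold for every $m\ge2$.
\begin{description}
\item[\rm (i)] For every $n$, one policy with at most $m$ selections has probability of loss at most $Cm^2e^{-\gamma m}$ on every exchangeable sequence of $n$ trials. In particular, this holds for independent trials with any common success probability $p$.
\item[\rm (ii)] If $n$ is sufficiently large, every policy with at most $m$ selections has probability of loss at least $\exp(-\gamma m-C\sqrt m\ln m)$ for some $p$. There is also one exchangeable law under which every such policy has at least this loss.
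\end{description}
\end{corollary}

\begin{proof}
(i) Draw $n$ independent uniform times, sort them, and attach the $i$-th to the $i$-th trial. Given that there are $k$ successes, their positions form a uniformly random $k$-subset of the trials. Their times therefore have law $\Prob_k$, and we apply the policy of Theorem~\ref{arrival}.

(ii) Fix a policy, and let $\phi_k$ be its probability of loss when the successes form a uniformly random $k$-subset. We turn it into a policy for the last-arrival problem. Cut $(0,1)$ into $n$ equal cells, regard an occupied cell as a successful trial, and decide at the first arrival in the cell. Under $\Prob_k$, the arrivals fall into distinct cells with probability at least $1-k^2/n$, and these cells then form a uniformly random $k$-subset. So the new policy loses with $\Prob_k$-probability at most $\phi_k+k^2/n$. By Lemma~\ref{converse}, for large $n$ some $k\le m+1$ satisfies
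\[
 \phi_k\ge\exp(-\gamma m-\Order(\sqrt m\ln m)).
\]
Take $p=k/n$. The number of successes has mode $k$, mean $k$ and variance at most $k$. By Chebyshev's inequality it equals $k$ with probability at least $1/(7\sqrt k)$, which proves the first assertion. For the second, let the number of successes be uniform on $\{1,\ldots,m+1\}$, with uniformly random positions.
\end{proof}

\section{Discussion.}

We examined two ways of withholding information in a problem with multiple stoppings. Replacing the linear order by an unknown partial order costs nothing, for any size, any number of stops and any policy. Withholding the odds lowers the exponent of the loss to $e^{1-e}$.

The two problems share an origin. W\"astlund~\cite{W} introduced the last-arrival problem in order to attack the poset problem by selecting the last maximal element to arrive. On an antichain, that task is the last-arrival problem itself. Theorems~\ref{unknownsize} and~\ref{arrival} show that, as $m$ grows, this route is worse than the optimum by an exponential factor in the loss.

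Our result for posets is exact, but Theorem~\ref{arrival} determines only the exponent, and we have not identified the second-order term. Our simulation also follows only one maximal element. It does not decide whether the linear order remains the hardest case when the payoff depends on the ranks of several selected elements.

\section*{APPENDIX}
\noindent{\bf Proof of Lemma~\ref{count}.}
A success selected before time $1/e$ has index less than $c$. If Phase~2 never starts, there are thus at most $c$ selections. Otherwise Phase~1 makes at most $\min\{j,c\}+1$ selections. For Phase~2 we use the potential
\[
 \Psi=(b(t)-1)K(t)-\int_0^{Y(t)}\beta(t,u)\,du.
\]

\noindent
(i) First, we consider an interval between successes. Since $b'=-eb$ and $\beta e^{\delta}=eb$, we have
\[
 \frac{d\Psi}{dt}=-ebK+eb\int_0^{Y}(1-\theta(u))\,du+\beta Ke^{\delta}
 =eb\int_0^{Y}(1-\theta(u))\,du\le-50\,b'.
\]
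So the total increase of $\Psi$ between successes is at most $50(\nu-1)<250$.

\smallskip\noindent
(ii) Next, consider a success in Phase~2 at time $t$. Write $y=Y(t-)$, $b=b(t)$, $\beta=\beta(t,y)$ and $\delta=\delta(t,y)$. The potential changes by $b-1-I$, where
\[
 I=\int_y^{y+\delta}\beta(t,u)\,du.
\]
If the success is selected, then $y\le y+\delta\le0$. Hence $\delta=1$ and $I=b$, and $\Psi$ decreases by exactly $1$.

We show that $I\ge b-1$ in every case. The product $\beta\delta=\beta(1+\ln(b/\beta))$ is concave in $\beta$, and $\beta$ lies between $b$ and $e$. Thus
\[
 \beta\delta\ge\min\{b,\ e\ln b\}.
\]
The function $e\ln b-(b-1)$ is concave in $b$. At $b=1$, $b=e$ and $b=\nu$ it takes the values $0$, $1$ and $e(e-1)-\nu+1=0.0958\cdots$, respectively.

If $b\le e$, then $\beta(t,u)$ is nondecreasing in $u$, and so $I\ge\beta\delta\ge b-1$. If $b>e$, then $\beta\delta\ge b-1+0.09$. In this case $\beta(t,u)$ decreases in $u$ at rate at most $(\nu-e)/100<0.03$. Since $\delta<2$, we obtain $I\ge\beta\delta-0.06>b-1$.

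\smallskip\noindent
(iii) Just after any selection we have $Y\le0$, and hence $\Psi\ge0$. By (i) and (ii), Phase~2 makes at most $\Psi(T_j)+250$ selections. Put $s=\ln(1/T_j)\in(0,1]$ and $B(s)=b(e^{-s})=\exp(e-e^{1-s})$. The total number of selections is at most $G(j)+251$, where
\[
 G(x)=\min\{x,c\}+(B(s)-1)x+B(s)(c-xs).
\]
We have $0\le j\le c/s$, and $G$ is linear on $[0,c]$ and on $[c,c/s]$. It remains to bound the three values
\[
 G(0)=cB(s),\qquad G(c)=cB(s)(2-s),\qquad G(c/s)=c+c\,\frac{B(s)-1}{s}.
\]
Note that $B(0)=1$ and $B(1)=\nu$. The logarithmic derivative of $B(s)(2-s)$ is $e^{1-s}-1/(2-s)$, which is nonnegative on $[0,1]$. Hence $G(0)\le G(c)\le\nu c$.

Finally, $B''(s)=B(s)e^{1-s}(e^{1-s}-1)\ge0$ on $[0,1]$. By convexity, $B(s)-1\le(\nu-1)s$, and so $G(c/s)\le\nu c$.
\hfill\qed

\end{document}
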